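\documentclass[10pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\jump}{\operatorname{jump}}
\newcommand{\JumpNumber}{\textnormal{\textsc{Jump Number}}}
\newcommand{\Recognition}{\textnormal{\textsc{Optimal Extension Recognition}}}
\newcommand{\Adjacency}{\textnormal{\textsc{Possible Adjacency}}}
\newcommand{\VertexCover}{\textnormal{\textsc{Vertex Cover}}}
\newcommand{\pN}{\mathsf N}
\newcommand{\pS}{\mathsf S}
\newcommand{\pE}{\mathsf E}
\newcommand{\pW}{\mathsf W}
\newcommand{\pNE}{\mathsf{NE}}
\newcommand{\pSW}{\mathsf{SW}}

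\title{The Complexity of the Jump Number in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jump number of a poset is the least number of consecutive incomparable pairs in a linear extension.
We prove that \JumpNumber{} is NP-complete for two-dimensional posets, even when two linear orders realizing the poset are supplied.
This answers a question dating from the 1980s; hardness in dimension two was previously known only for a weighted version.
The jump number of the constructed poset equals the vertex-cover number of a planar graph plus an explicit constant, and every optimal linear extension yields a minimum vertex cover in polynomial time.
On the same class, recognizing an optimal linear extension is coNP-complete, and deciding whether two given elements are consecutive in some optimal linear extension is $\Theta_2^p$-complete.
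Under the Exponential Time Hypothesis, the jump number of an $n$-element two-dimensional poset cannot be computed in time $2^{o(\sqrt n)}$.
The main theorem determines the complexity in every fixed dimension and transfers to permutation graphs and to the Kemeny-optimal aggregates of two rankings.

\medskip
\noindent\textbf{Keywords.}
jump number; setup minimization; two-dimensional poset; linear extension; permutation graph; NP-completeness; rectangle packing; rank aggregation.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A linear extension of a finite poset $P$ lists its elements so that $x$ precedes $y$ whenever $x<y$.
Two consecutive elements of the list form a \emph{bump} if they are comparable and a \emph{jump} otherwise.
The \emph{jump number} $\jump(P)$ is the least number of jumps in a linear extension, and an extension attaining it is \emph{optimal}.
In scheduling terms, it is the number of setups needed on one machine when a setup is charged between consecutive jobs that are not related by precedence.
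This paper studies the jump number when $P$ is the intersection of a fixed number of linear orders.
Such a list of orders is a \emph{realizer}, and the \emph{dimension} of $P$ is the least size of a realizer.

A poset of dimension one is a chain and has jump number zero.
For dimension two, Steiner and Stewart gave a linear-time algorithm in the bipartite case~\cite{SteinerStewart1987}, and Ceroi proved NP-completeness of a weighted generalization~\cite{Ceroi2003}.
To our knowledge, the complexity of the jump number itself in dimension two has remained open since the 1980s; see~\cite{BouchitteHabib1989,Ceroi2003,SotoTelha2011}.
We settle this case.

The threshold problem \JumpNumber{} takes a poset $P$ and an integer $k$ and asks whether $\jump(P)\leq k$.
The \Recognition{} problem asks whether a supplied linear extension is optimal.
The \Adjacency{} problem takes a poset and two elements $x,y$ and asks whether $y$ immediately follows $x$ in some optimal extension.
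The class $\Theta_2^p$ consists of the problems decidable in polynomial time with one round of parallel NP queries.

\begin{theorem}\label{thm:main}
\JumpNumber{} is NP-complete for two-dimensional posets, even when a realizer of size two is part of the input.
\end{theorem}

\begin{theorem}\label{thm:optimality}
For posets given by a realizer of size two, the following statements hold.
\begin{enumerate}
\item \Recognition{} is coNP-complete.
\item \Adjacency{} is $\Theta_2^p$-complete.
\item Unless the Exponential Time Hypothesis fails, \JumpNumber{} has no algorithm with running time $2^{o(\sqrt{|P|})}$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from \VertexCover{} on planar graphs.
Its outline resembles the scheme by which Madarasi proved that Kemeny aggregation is NP-complete for three rankings~\cite{Madarasi2026}.
The two problems share an obstacle: a few linear orders cannot specify the intended relations between gadgets without also fixing the relation of every other pair.
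Madarasi keeps these unwanted comparisons and arranges for their total contribution to be essentially constant.
Each graph vertex is then represented by a group of blocks with two states.
Each graph edge is represented by one candidate, placed in one ranking midway between its endpoint groups, which penalizes one of the four pairs of states.

We also use two-state vertex gadgets and single-element edge penalties, but neutralize the unwanted comparisons by a different mechanism.
In~\cite{Madarasi2026} they cancel in a sum taken on the two sides of the midpoint.
Here we fill the space between the gadgets with pairs of interchangeable elements.
These elements supply so many bumps of their own that any unintended bump destroys at least two of the intended ones.
The resulting reduction preserves the optimal value up to an additive constant and also preserves optimal solutions; see Proposition~\ref{prop:recovery}.

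\paragraph{Relation to prior work.}
Chein and Habib gave an early account of the jump number~\cite{CheinHabib1980}, and Pulleyblank proved NP-hardness for general posets~\cite{Pulleyblank1981}.
Hardness persists for interval orders, as shown by Mitas~\cite{Mitas1991}, and for chordal bipartite orders, as shown by M\"uller~\cite{Muller1990}.
Polynomial-time algorithms are known for N-free orders~\cite{Rival1983} and for orders of bounded width~\cite{ColbournPulleyblank1985}.
The closest earlier result is that of Ceroi~\cite{Ceroi2003}, who expressed the two-dimensional problem as a rectangle-packing problem and reduced planar independent set to its weighted version.
Soto and Telha used rectangle packings and hitting sets to obtain a min--max theorem and a polynomial-time algorithm for two-directional orthogonal ray graphs~\cite{SotoTelha2011}.
Lemmas~\ref{lem:runs} and~\ref{lem:packing} below are versions of the rectangle correspondence in these two papers, and Lemma~\ref{lem:anchors} is a hitting-set bound.
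We prove them because our representation has repeated coordinates and repeated points.
Hardness of Kemeny aggregation for three rankings was also proved independently by Peters~\cite{Peters2026}.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} relates linear extensions to rectangles.
Section~\ref{sec:reduction} proves Theorem~\ref{thm:main} and the recovery statement.
Section~\ref{sec:optimality} proves Theorem~\ref{thm:optimality}.
Section~\ref{sec:consequences} gives equivalent formulations, a neighboring tractable case, and the classification by dimension.

\section{Preliminaries}\label{sec:preliminaries}

All posets and graphs are finite and nonempty, graphs are simple, and reductions are polynomial-time many-one reductions.
We write $\tau(G)$ for the minimum size of a vertex cover of $G$.
For a linear extension $L$ of $P$, let $b(L)$ be its number of bumps.
Since $L$ has $|P|-1$ consecutive pairs,
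\begin{equation}\label{eq:jump-bump}
\jump(P)=|P|-1-\max_L b(L).
\end{equation}

For $p,q\in\mathbb Z^2$, write $p<q$ when \emph{both} coordinates of $p$ are strictly smaller than those of $q$.
Let $\mu:\mathbb Z^2\to\mathbb Z_{\geq0}$ have finite support, and call $p$ \emph{occupied} if $\mu(p)>0$.
The poset $P(\mu)$ has $\mu(p)$ elements located at each point $p$, and two elements are compared by applying $<$ to their locations.
In particular, distinct elements in a common row or column are incomparable.

\begin{lemma}\label{lem:realizer}
The poset $P(\mu)$ has a realizer of size two, computable by sorting.
\end{lemma}

\begin{proof}
Number the elements at each point.
Let $\pi_1$ sort by increasing first coordinate, then by decreasing second coordinate, and then by increasing number.
Let $\pi_2$ sort by increasing second coordinate, then by decreasing first coordinate, and then by decreasing number.
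Two elements that share a coordinate are ordered oppositely by $\pi_1$ and $\pi_2$.
If $x$ and $y$ share no coordinate, then both orders place $x$ before $y$ exactly when $x<y$.
\end{proof}

Let $[p,q]$ denote the axis-parallel rectangle with southwest corner $p$ and northeast corner $q$.
These two corners are its \emph{ends}.
A \emph{cell} is a rectangle $[p,p+(1,1)]$ with $p\in\mathbb Z^2$, and two rectangles \emph{overlap} if they contain a common cell.
Two cells are \emph{in increasing position} if their southwest corners are comparable under $<$.

The \emph{rectangle of a bump} has the locations of its two elements as ends.
Cutting a linear extension at its jumps divides it into chains, called \emph{runs}.
The \emph{box} of a run is the rectangle whose ends are the locations of its first and last elements.
It contains the rectangles of all bumps of the run.

\begin{lemma}\label{lem:runs}
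Every linear extension of $P(\mu)$ has the following properties.
\begin{enumerate}
\item The boxes of different runs do not overlap.
\item Two cells taken from the rectangles of two different bumps of one run are in increasing position.
\end{enumerate}
In particular, the rectangles of different bumps do not overlap.
\end{lemma}

\begin{proof}
If two boxes share a cell, then the first element of the later run is smaller than the last element of the earlier run.
This is impossible in a linear extension, which proves (i).
Within a run, the northeast end of an earlier bump is coordinatewise at most the southwest end of a later bump.
This proves (ii).
\end{proof}

The next lemma constructs linear extensions from rectangles.

\begin{lemma}\label{lem:packing}
Let $\mathcal R$ be a family of pairwise nonoverlapping rectangles $[p,q]$ with $p<q$.
Suppose that no member has an occupied point in its interior and that each point $p$ is an end of at most $\mu(p)$ members.
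Then one can compute in polynomial time a linear extension of $P(\mu)$ in which every member of $\mathcal R$ is the rectangle of a bump.
\end{lemma}

\begin{proof}
For each rectangle, choose one element at each end, using no element twice.
These pairs and the remaining singletons partition $P(\mu)$ into chains.
For distinct classes $X,Y$, draw an arc $X\to Y$ when $\min X<\max Y$.
Listing the classes in a topological order, each in increasing order, gives the required extension.
It remains to show that the digraph is acyclic.

Consider a shortest directed cycle.
If it contains $X\to\{z\}\to Y$, then $\min X<z<\max Y$.
For $X\neq Y$, the arc $X\to Y$ gives a shorter cycle.
For $X=Y$, the element $z$ lies in the interior of a member of $\mathcal R$.
Hence the cycle consists of pairs $a_i<b_i$, indexed modulo its length $k$, with $a_i<b_{i+1}$.
If $k=2$, then both of $a_1,a_2$ are smaller than both of $b_1,b_2$, and the two rectangles overlap.

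Thus $k\geq3$, and minimality gives $a_i<b_j$ exactly when $j\in\{i,i+1\}$.
If $a_i$ were coordinatewise at most $a_j$ for some $i\neq j$, then $\{j,j+1\}\subseteq\{i,i+1\}$, which is impossible for $k\geq3$.
We can therefore sort the $a_i$ so that their first coordinates strictly increase and their second coordinates strictly decrease.
Any $a_h$ between $a_i$ and $a_{i+1}$ in this list would be a third element below $b_{i+1}$.
Hence all $k$ pairs $\{a_i,a_{i+1}\}$ are consecutive in the list, which has only $k-1$ consecutive pairs.
This is a contradiction.
\end{proof}

\section{The two-dimensional jump-number reduction}\label{sec:reduction}

This section proves Theorem~\ref{thm:main}.
The construction begins with a rectangular grid carrying two elements at every point.
Deleting both elements at a point creates a local choice between two horizontal and two vertical rectangles.
Deleting one element at a point prevents two neighboring choices from using that point independently.
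These two operations suffice to build the vertex and edge gadgets.

We first state the source problem and define the poset.
We then bound the number of bumps by the number $A$ of certain cells and describe a linear extension wherever this bound is locally tight.
The description shows that the bound cannot be tight along an entire graph edge.
Charging the losses to graph vertices gives the exact maximum $A-\tau(G)$.

\subsection{Source problem}\label{sec:source}

The problem \VertexCover{} asks whether $\tau(G)\leq t$ for a given graph $G$ and integer $t$.
It is NP-complete on planar graphs~\cite{GareyJohnsonStockmeyer1976}.

A \emph{visibility representation} of $G$ assigns pairwise disjoint horizontal segments $[\ell_v,r_v]\times\{y_v\}$, called \emph{bars}, to the vertices $v$.
A bar may be a single point.
Each edge $e=uv$ is assigned a vertical segment with first coordinate $x_e$ that joins the bars of $u$ and $v$ and meets no other bar.
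The representation has \emph{size} $D$ if all these coordinates belong to $\{1,\dots,D\}$.
We use the following theorem of Rosenstiehl and Tarjan~\cite{RosenstiehlTarjan1986} and Tamassia and Tollis~\cite{TamassiaTollis1986}.

\begin{lemma}[\cite{RosenstiehlTarjan1986,TamassiaTollis1986}]\label{lem:visibility}
Every plane graph $G$ has a visibility representation of size $O(|V(G)|)$ that respects its embedding and is computable in polynomial time.
The endpoints of any prescribed edge on the outer face can be given the unique lowest and the unique highest bar.
\end{lemma}

The usual statement concerns $2$-connected graphs; the general case follows by adding edges and later erasing their segments.
The control over the embedding is needed only in Section~\ref{sec:optimality}.
For the rest of this section, fix a planar graph $G$ and a visibility representation of size $D$.

\subsection{Construction of the poset}\label{sec:construction}

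For integers $i,j$, the \emph{tile} $(i,j)$ is the square of side length $2$ centered at $(2i,2j)$.
It is \emph{even} or \emph{odd} according to the parity of $i+j$.
Two tiles \emph{touch} if they have a common point and are \emph{adjacent} if they are distinct and have a common side.
A tile consists of a northwest, a northeast, a southwest, and a southeast cell.
In coordinates relative to its center, we name the points
\[
\pN=(0,1),\quad \pS=(0,-1),\quad \pE=(1,0),\quad \pW=(-1,0),\quad
\pNE=(1,1),\quad \pSW=(-1,-1).
\]
The first four are its \emph{side points}.

For each vertex $v$, the \emph{strip} of $v$ consists of the tiles $(i,j)$ with
\[
8\ell_v-2\leq i\leq 8r_v+1,
\qquad
j\in\{8y_v,\,8y_v+1\}.
\]
Its lower-left tile $(8\ell_v-2,8y_v)$ is the \emph{root} of $v$.
The tile $(8\ell_v-3,8y_v)$ immediately to its left is the \emph{guard} of $v$.

For each edge $e=uv$, written with $y_u<y_v$, put
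\[
i_e=8x_e,
\qquad
j_e=4(y_u+y_v).
\]
The \emph{arms} of $e$ at $u$ and at $v$ are, respectively, the sets of tiles
\[
\{i_e,i_e+1\}\times\{8y_u+2,\dots,j_e\}
\qquad\text{and}\qquad
\{i_e-2,i_e-1\}\times\{j_e+1,\dots,8y_v-1\}.
\]
They start at the two strips and meet at the \emph{edge point} $p_e=(2i_e-1,2j_e+1)$, midway between the strips.
The four tiles containing $p_e$ are
\[
T_e^-=(i_e,j_e),\quad
T_e^+=(i_e-1,j_e+1),\quad
Q_e^-=(i_e-1,j_e),\quad
Q_e^+=(i_e,j_e+1).
\]
The \emph{tips} $T_e^-$ and $T_e^+$ belong to the arms at $u$ and $v$, respectively.
The \emph{connectors} $Q_e^-$ and $Q_e^+$ belong to neither arm; see Figure~\ref{fig:tiles}(d).
All roots and tips are even tiles.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.78,font=\small,rect/.style={draw,fill=black!15}]
\foreach \s in {0,4,8}
  {\draw[black!45] (\s-1,-1) rectangle (\s+1,1);
   \draw[black!45] (\s-1,0)--(\s+1,0) (\s,-1)--(\s,1);}
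\draw[rect] (-.92,.08) rectangle (-.08,.92);
\draw[rect] (.08,-.92) rectangle (.92,-.08);
\node[above] at (0,1) {$\pN$};
\node[below] at (0,-1) {$\pS$};
\node[right] at (1,0) {$\pE$};
\node[left] at (-1,0) {$\pW$};
\node[above right] at (1,1) {$\pNE$};
\node[below left] at (-1,-1) {$\pSW$};
\draw[rect] (3.08,.08) rectangle (4.92,.92);
\draw[rect] (3.08,-.92) rectangle (4.92,-.08);
\draw[rect] (7.08,-.92) rectangle (7.92,.92);
\draw[rect] (8.08,-.92) rectangle (8.92,.92);
\draw (11,-2) rectangle (15,2);
\draw (11,0)--(15,0) (13,-2)--(13,2);
\node at (12,1) {$T_e^+$};
\node at (14,1) {$Q_e^+$};
\node at (12,-1) {$Q_e^-$};
\node at (14,-1) {$T_e^-$};
\foreach \s in {12,13,14} {\fill (\s,0) circle (2.6pt);}
\node[above right] at (13,0) {$p_e$};
\node at (0,-2.6) {(a) unit};
\node at (4,-2.6) {(b) horizontal};
\node at (8,-2.6) {(c) vertical};
\node at (13,-2.6) {(d) the tiles at an edge point};
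\end{tikzpicture}
\caption{Panels (a)--(c) show the three patterns of rectangles used in an active tile.
Panel (d) shows the tips and connectors of an edge; the dots are the three points marked in (M3).}
\label{fig:tiles}
\end{figure}

The \emph{gadget} of $v$ is the union of its strip and all arms at $v$.
A tile is \emph{active} if it belongs to a gadget or is a connector.
Fix the smallest rectangular array of tiles containing all active tiles and guards.
The tiles of this array that are not active, including the guards, are \emph{padding tiles}.
Call the following points \emph{marked}:
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
\item the common side point of any two adjacent tiles of one gadget;
\item the common side point of the root and the guard of each vertex;
\item the points $p_e-(1,0)$, $p_e$, and $p_e+(1,0)$ for each edge $e$.
\end{enumerate}
For each lattice point $p$ of the array, including its boundary, set
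\[
\mu(p)=
\begin{cases}
0&\text{if $p$ is the center of an active tile},\\
1&\text{if $p$ is marked},\\
2&\text{otherwise}.
\end{cases}
\]
Set $\mu=0$ outside the array, and define $P_G=P(\mu)$.
The array has $O(D)$ rows and columns, so
\begin{equation}\label{eq:size}
|P_G|=O(D^2).
\end{equation}
Lemma~\ref{lem:realizer} supplies a realizer of size two.

The counting argument uses a second grouping of the tiles.
The \emph{vertex part} $K_v$ consists of the strip and guard of $v$.
The \emph{edge part} $K_e$ consists of the two arms and two connectors of $e$.

\begin{lemma}\label{lem:separation}
No tile belongs to two parts.
If tiles of two different parts touch, then the parts are $K_v$ and $K_e$ for an endpoint $v$ of $e$.
\end{lemma}

\begin{proof}
The part $K_w$ lies in tile columns $8\ell_w-3,\dots,8r_w+1$ and rows $8y_w,8y_w+1$.
For $e=uv$ with $y_u<y_v$, the part $K_e$ lies in columns $8x_e-2,\dots,8x_e+1$ and rows $8y_u+2,\dots,8y_v-1$.
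Two disjoint segments of the representation are separated by at least $1$ in some coordinate, so the indices of their tiles differ by at least $4$ in that coordinate.
Two edge segments can meet only at a point of a common bar, from opposite sides, and then their row indices differ by at least $3$.
Finally, $K_e$ shares no row with $K_u$ or $K_v$.
\end{proof}

\subsection{Anchors and the bump bound}\label{sec:anchors}

A cell is an \emph{anchor} if both of its ends are occupied.
All four cells of a padding tile are anchors.
In an active tile, exactly the northwest and southeast cells are anchors.
Let $A$ be the total number of anchors.

Color the northwest and southeast cells of every tile black and the other cells white.
This is a checkerboard coloring, and every black cell is an anchor.
Fix a linear extension $L$ of $P_G$.
For a bump $\gamma$, let $k_\gamma$ be the number of anchors in its rectangle, and let $k_0$ be the number of anchors lying in no bump rectangle.

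\begin{lemma}\label{lem:anchors}
Every bump $\gamma$ has $k_\gamma\geq1$, and
\begin{equation}\label{eq:deficit}
A-b(L)=k_0+\sum_\gamma(k_\gamma-1).
\end{equation}
If $k_\gamma\geq2$, then two of the anchors in the rectangle of $\gamma$ lie in equal or touching tiles.
\end{lemma}

\begin{proof}
A bump rectangle consisting of one cell is an anchor, and a larger one contains a black cell.
By Lemma~\ref{lem:runs}, no anchor lies in two bump rectangles.
Hence $A=k_0+\sum_\gamma k_\gamma$, which gives \eqref{eq:deficit}.

Suppose that $k_\gamma\geq2$.
If the rectangle has at most three cells, take any two of its anchors.
Otherwise it contains a $2\times2$ square or four consecutive cells in a line, and we take the two black cells among them.
In each case the positions of the chosen cells differ by at most $2$ in each coordinate, so their tiles are equal or touch.
\end{proof}

An anchor is \emph{private} if it is the only anchor in the rectangle of some bump.
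A tile is \emph{clean} if all of its anchors are private.
By \eqref{eq:deficit}, the extension has $A$ bumps exactly when every tile is clean.

\subsection{The two states of a vertex gadget}\label{sec:states}

For a clean tile $T$, let $\alpha_T$ and $\beta_T$ be the bumps whose rectangles contain its northwest and southeast cells, respectively.
We first show that these rectangles stay inside $T$, whatever $L$ does elsewhere.

\begin{lemma}\label{lem:shapes}
If $T$ is clean, then the rectangle of $\alpha_T$ is $[\pW,\pN]$, $[\pW,\pNE]$, or $[\pSW,\pN]$, and the rectangle of $\beta_T$ is $[\pS,\pE]$, $[\pS,\pNE]$, or $[\pSW,\pE]$.
\end{lemma}

\begin{proof}
The rectangle $R$ of $\alpha_T$ contains just one black cell, the northwest cell $c$ of $T$.
It is therefore a row or column of at most three cells, and each cell of $R$ other than $c$ is a non-anchor sharing a side with $c$.

The cell to the left of $c$ is the northeast cell of another tile.
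If it belongs to $R$, then that tile is active and its center is the southwest end of $R$.
The cell above $c$ is the southwest cell of another tile.
If it belongs to $R$, then that tile is active and its center is the northeast end of $R$.
Both cases are impossible because the ends of $R$ are occupied.
Thus $R$ is $c$, or $c$ extended by one cell to the right or downward.
Exchanging the two coordinates gives the statement for $\beta_T$.
\end{proof}

A clean tile $T$ \emph{holds} one of its side points $p$ if $\alpha_T$ or $\beta_T$ has an element at $p$ that belongs to no other bump.
The last condition accounts for runs that continue through $p$.
Call $T$ \emph{horizontal} if it holds $\pW$ and $\pE$, and \emph{vertical} if it holds $\pN$ and $\pS$.
A tile may have both types.

\begin{lemma}\label{lem:holding}
Let $T$ be a clean tile.
\begin{enumerate}
\item The tile $T$ is horizontal or vertical.
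\item If $T$ is a padding tile, then it holds $\pE$.
\item If $T$ holds a marked side point $p$ shared with another clean tile $T'$, then neither $\alpha_{T'}$ nor $\beta_{T'}$ has an element at $p$.
In particular, $T'$ does not hold $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_\alpha$ and $B_\beta$ be the boxes of the runs containing $\alpha_T$ and $\beta_T$.
These bumps are distinct, and the northwest and southeast cells of $T$ are not in increasing position.
By Lemma~\ref{lem:runs}, the runs are different and their boxes do not overlap.

Suppose that $T$ does not hold $\pN$.
By Lemma~\ref{lem:shapes}, either $\alpha_T$ has rectangle $[\pW,\pNE]$, or it ends at $\pN$ and its run continues to a point coordinatewise at least $\pN+(1,1)$.
In both cases $B_\alpha$ contains the northeast cell of $T$.
Similarly, if $T$ does not hold $\pW$, then either $\alpha_T$ has rectangle $[\pSW,\pN]$, or it starts at $\pW$ and its run contains a point coordinatewise at most $\pW-(1,1)$.
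In both cases $B_\alpha$ contains the southwest cell.
Exchanging the coordinates gives the remaining two columns of the following table:
\[
\begin{array}{c|cccc}
\text{side point not held}&\pN&\pW&\pE&\pS\\ \hline
\text{box}&B_\alpha&B_\alpha&B_\beta&B_\beta\\
\text{cell contained in that box}&\text{northeast}&\text{southwest}&\text{northeast}&\text{southwest}
\end{array}
\]

If (i) fails, then $T$ fails to hold one of $\pN,\pS$ and one of $\pW,\pE$.
For the pairs $\{\pN,\pE\}$ and $\{\pS,\pW\}$, the table gives a cell common to the two boxes.
For the pairs $\{\pN,\pW\}$ and $\{\pS,\pE\}$, one box contains both white cells of $T$, hence all of $T$, and again overlaps the other box.
This proves (i).

In a clean padding tile, the northeast cell is the private anchor of a bump other than $\beta_T$.
It lies in the same column as the southeast cell, so this bump belongs to a different run from $\beta_T$.
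Thus $B_\beta$ does not contain the northeast cell, and the table gives (ii).

In (iii), there is only one element at $p$.
It belongs to only one bump, whose rectangle lies in $T$.
The rectangles of $\alpha_{T'}$ and $\beta_{T'}$ lie in $T'$, so neither bump contains that element.
\end{proof}

\begin{lemma}\label{lem:states}
In a $2\times2$ square of clean tiles of one gadget, each tile has exactly one type, and adjacent tiles have different types.
\end{lemma}

\begin{proof}
By (M1) and Lemma~\ref{lem:holding}(iii), the two tiles in a row are not both horizontal, and the two tiles in a column are not both vertical.
List the tiles cyclically as $T_1,T_2,T_3,T_4$, with $T_1,T_2$ in one row.
Suppose that $T_1$ is horizontal.
Then $T_2$ is not horizontal, so it is vertical by Lemma~\ref{lem:holding}(i).
In turn, $T_3$ is horizontal and not vertical, $T_4$ is vertical and not horizontal, and $T_1$ is not vertical.
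If $T_1$ is vertical, apply the same argument in the order $T_1,T_4,T_3,T_2$.
\end{proof}

A clean gadget thus has two possible states: its even tiles are all vertical or all horizontal.

\subsection{The constraint imposed by an edge point}\label{sec:edge}

A clean guard selects the state in which the even tiles are vertical.
The single element at $p_e$ prevents both endpoints of $e$ from being in this state.

\begin{lemma}\label{lem:edge}
For every edge $e=uv$, some tile of $K_u\cup K_e\cup K_v$ is not clean.
\end{lemma}

\begin{proof}
Suppose that all these tiles are clean.
By Lemma~\ref{lem:holding}(ii), the guard of $u$ holds its point $\pE$, which is the marked point $\pW$ of the root.
The root is therefore vertical by Lemma~\ref{lem:holding}(iii) and (i).
The strip of $u$ and the arm of $e$ at $u$ form a connected set of tiles in which every adjacent pair lies in a $2\times2$ square of the set.
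By Lemma~\ref{lem:states}, the types alternate throughout this set.
The root and the tip are both even, so the tip is vertical.
The same argument applies at $v$.

The tip $T_e^+$ now holds its point $\pS$, which is the marked point $\pN$ of $Q_e^-$.
By Lemmas~\ref{lem:shapes} and~\ref{lem:holding}(iii), the bump $\alpha_{Q_e^-}$ has rectangle $[\pW,\pNE]$ and so ends at $p_e$.
Likewise, $T_e^-$ holds its point $\pN$, which is the marked point $\pS$ of $Q_e^+$.
Hence $\beta_{Q_e^+}$ has rectangle $[\pSW,\pE]$ and starts at $p_e$.

Since $\mu(p_e)=1$, these two bumps share an element and belong to one run.
Its box contains all four cells around $p_e$, including the southeast cell of $T_e^+$.
That cell lies in the rectangle of a third bump, $\beta_{T_e^+}$.
It is also in the same column as the northeast cell of $Q_e^-$, which lies in the rectangle of $\alpha_{Q_e^-}$.
By Lemma~\ref{lem:runs}(ii), the third bump belongs to a different run.
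The two runs have overlapping boxes, contradicting Lemma~\ref{lem:runs}(i).
\end{proof}

\subsection{Bump bounds and proof of the main theorem}\label{sec:bounds}

We now translate linear extensions into vertex covers and conversely.

\begin{lemma}\label{lem:extract}
From any linear extension $L$ of $P_G$, one can compute in polynomial time a vertex cover $C$ of $G$ with $|C|\leq A-b(L)$.
The cover contains every vertex $v$ for which some tile of $K_v$ is not clean.
\end{lemma}

\begin{proof}
Partition the anchors that are not private into groups.
An anchor lying in no bump rectangle forms a group by itself.
For a bump $\gamma$ with $k_\gamma\geq2$, the two anchors supplied by Lemma~\ref{lem:anchors} form one group, and each of its other anchors forms a group by itself.
By \eqref{eq:deficit}, there are exactly $A-b(L)$ groups.

By Lemma~\ref{lem:separation}, a group has anchors in at most one vertex part and at most one edge part.
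If it has anchors in both, the vertex is an endpoint of the edge.
For a group with an anchor in $K_v$, select $v$.
For any other group with an anchor in an edge part, select either endpoint of that edge.
Let $C$ be the set of selected vertices.
Then $|C|\leq A-b(L)$, and the last assertion of the lemma holds.
For each edge $e=uv$, Lemma~\ref{lem:edge} gives a group with an anchor in $K_u\cup K_e\cup K_v$.
This group selects $u$ or $v$, so $C$ is a vertex cover.
\end{proof}

\begin{lemma}\label{lem:realize}
From any vertex cover $C$ of $G$, one can compute in polynomial time a linear extension $L_C$ of $P_G$ with exactly $A-|C|$ bumps.
For each $v\in C$, the rectangle $[\pS,\pNE]$ in the guard of $v$ is the rectangle of a bump of $L_C$.
\end{lemma}

\begin{proof}
We use the three patterns in Figure~\ref{fig:tiles}:
\[
\begin{array}{c|c|c}
\text{pattern}&\text{rectangles}&\text{named points that are not ends}\\ \hline
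\text{unit}&[\pW,\pN],\ [\pS,\pE]&\pNE,\ \pSW\\
\text{horizontal}&[\pW,\pNE],\ [\pSW,\pE]&\pN,\ \pS\\
\text{vertical}&[\pSW,\pN],\ [\pS,\pNE]&\pW,\ \pE
\end{array}
\]
In the gadget of a vertex outside $C$, give the even tiles the vertical pattern and the odd tiles the horizontal pattern.
In the gadget of a vertex in $C$, exchange these two patterns.
Give $Q_e^-$ the horizontal pattern if $T_e^+$ has the vertical pattern, and the unit pattern otherwise.
Give $Q_e^+$ the horizontal pattern if $T_e^-$ has the vertical pattern, and the unit pattern otherwise.
In the guard of each $v\in C$, take the two western cells and the rectangle $[\pS,\pNE]$.
In every other padding tile, take the four cells separately.

The chosen rectangles do not overlap and have occupied ends.
Each has a side of length $1$, so none has a lattice point in its interior.
Nonoverlapping rectangles have distinct southwest ends and distinct northeast ends, so every point is an end at most twice.
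To apply Lemma~\ref{lem:packing}, we check that a marked point is an end at most once.

A point of type (M1) lies between a horizontal and a vertical pattern, and exactly one of them uses it.
A point of type (M2) is not used by the root if $v\notin C$ and is not used by the guard if $v\in C$.
The point $p_e-(1,0)$ is used by $T_e^+$ only when that tile has the vertical pattern, and then it is not used by $Q_e^-$.
The same argument applies to $p_e+(1,0)$.
Finally, $p_e$ is the northwest corner of one tip and the southeast corner of the other, so the tips do not use it.
A connector uses $p_e$ only when it has the horizontal pattern.
If both connectors did so, both tips would have the vertical pattern, and neither endpoint of $e$ would belong to $C$.

Lemma~\ref{lem:packing} now gives a linear extension $L_C$ in which all chosen rectangles come from bumps.
They cover every anchor, so Lemmas~\ref{lem:runs} and~\ref{lem:anchors} exclude any further bump.
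Each chosen rectangle contains one anchor, except for the $|C|$ rectangles $[\pS,\pNE]$ in guards, which contain two.
Thus $b(L_C)=A-|C|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear extension with at most $k$ jumps is a certificate that can be checked in polynomial time, so the problem belongs to NP.
Let $(G,t)$ be an instance of planar \VertexCover{}.
By Lemmas~\ref{lem:realizer} and~\ref{lem:visibility} and by \eqref{eq:size}, the poset $P_G$, its two realizing orders, and the number $A$ are computable in polynomial time.
Lemmas~\ref{lem:extract} and~\ref{lem:realize} give
\begin{equation}\label{eq:max-bumps}
\max_L b(L)=A-\tau(G).
\end{equation}
By \eqref{eq:jump-bump}, we have $\tau(G)\leq t$ exactly when $\jump(P_G)\leq|P_G|-1-A+t$.
The poset $P_G$ has incomparable elements, so its dimension is exactly two.
\end{proof}

\subsection{Exact value and solution recovery}\label{sec:recovery}

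The poset does not depend on the threshold $t$, and the two translations have no error term.
We record what this gives for the optimization problem.

\begin{proposition}\label{prop:recovery}
The constructed poset satisfies
\[
\jump(P_G)=|P_G|-1-A+\tau(G).
\]
A minimum vertex cover of $G$ can be computed in polynomial time from any optimal linear extension of $P_G$.
For a vertex cover $C$, the extension $L_C$ is optimal if and only if $C$ is minimum.
\end{proposition}

\begin{proof}
The identity follows from \eqref{eq:jump-bump} and \eqref{eq:max-bumps}.
An optimal extension has $A-\tau(G)$ bumps, so Lemma~\ref{lem:extract} returns a cover of size at most $\tau(G)$.
The last statement follows from $b(L_C)=A-|C|$.
\end{proof}

\section{Recognition, adjacency, and running time}\label{sec:optimality}

This section proves Theorem~\ref{thm:optimality}.
Its source problems concern arbitrary graphs, so we first planarize them while controlling both their vertex covers and the size of the visibility representation.

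\subsection{The construction for an arbitrary graph}

We use two standard operations.
Subdividing an edge twice increases $\tau$ by exactly one, and every old vertex cover extends to a new one by adding one subdivision vertex.
The second operation is due to Garey, Johnson, and Stockmeyer~\cite{GareyJohnsonStockmeyer1976}; see also~\cite{vanGeffenEtAl2020}.
They give a fixed plane graph $\Gamma$ with terminals $a,b,a',b'$ in this cyclic order on its outer face and with the following property.
Given disjoint edges $uu'$ and $vv'$ of a graph, delete them and add a copy of $\Gamma$ together with the edges $ua$, $a'u'$, $vb$, and $b'v'$.
This \emph{crossover replacement} increases $\tau$ by exactly $13$, and every old vertex cover extends to a new one by adding $13$ vertices of $\Gamma$.

\begin{lemma}\label{lem:planarization}
Given a graph $H$ with $n$ vertices and $m$ edges, one can compute in polynomial time an integer $c$, a planar graph $G$ with $V(H)\subseteq V(G)$, and a visibility representation of $G$ of size $O(n+m)$ such that the following statements hold.
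\begin{enumerate}
\item We have $\tau(G)=\tau(H)+c$.
\item Every vertex cover $C$ of $H$ extends in polynomial time to a vertex cover of $G$ of size $|C|+c$.
\item A vertex of $H$ belongs to some minimum vertex cover of $H$ if and only if it belongs to some minimum vertex cover of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prepare a fixed picture that exchanges two vertical edges.
Add to $\Gamma$ a vertex $s$ adjacent to $a,b$, a vertex $t$ adjacent to $a',b'$, and an outer edge $st$.
Apply Lemma~\ref{lem:visibility} with $s$ lowest and $t$ highest, and erase the edge $st$ and the bars of $s$ and $t$.
Up to reflection, two loose edges leave downward from $a,b$ and two leave upward from $b',a'$, both in this left-to-right order.
Subdivide each loose edge twice, and use one of its two new bars to shift it outward to the left or right boundary column of the picture.
The result fits in a square of constant side length $w\geq2$.
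Inserting it into two edges amounts to four double subdivisions followed by one crossover replacement on disjoint edges.

Now subdivide every edge of $H$ twice.
Call the $2m$ edges incident with original vertices \emph{wires}, and reserve $2m$ columns at spacing $w$.
Draw the original vertices as disjoint bars on the lowest row, giving each as many consecutive columns as its degree and placing isolated vertices farther to the right.
At the top, give each edge of $H$ two consecutive columns.
Draw its two subdivision vertices there as bars at different heights, each reaching one of these columns, joined by a segment between the columns.

The wires must be permuted between the bottom and the top.
Odd--even transposition sort does this in at most $2m$ rounds of disjoint exchanges of neighboring columns.
Give each round a horizontal band of height $w+2$, and insert the fixed picture at every exchange.
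This produces a visibility representation of size $O(n+m)$ of a planar graph $G$.
Since $G$ is obtained from $H$ by the two operations, (i) and (ii) hold with $c$ equal to the sum of their increments.

For (iii), let $F^v$ denote a graph $F$ with a new leaf attached to $v$.
The vertex $v$ belongs to a minimum vertex cover of $F$ exactly when $\tau(F^v)=\tau(F)$.
The operations that transform $H$ into $G$ also transform $H^v$ into $G^v$.
Hence $\tau(G^v)=\tau(H^v)+c$, and (iii) follows from (i).
\end{proof}

\subsection{The three lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:optimality}(i)]
An extension with fewer jumps certifies that the supplied one is not optimal, which gives membership in coNP.
Deciding whether a set $C$ is a minimum vertex cover of a graph $H$ is coNP-complete~\cite[Theorem~2]{FitzsimmonsHemaspaandra2021}.
We may assume that $C$ is a cover, since otherwise we can replace the instance by a single edge together with both endpoints.
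Lemma~\ref{lem:planarization} gives a planar graph $G$ and a cover $C'$ that is minimum exactly when $C$ is minimum.
By Proposition~\ref{prop:recovery}, this holds exactly when $L_{C'}$ is an optimal extension of $P_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimality}(ii)]
For each $k\in\{0,\dots,|P|-1\}$, ask an NP oracle whether there is an extension with at most $k$ jumps, and whether there is one in which, in addition, $y$ immediately follows $x$.
These parallel queries determine the answer, so the problem belongs to $\Theta_2^p$.

Deciding whether a given vertex $v$ belongs to some minimum vertex cover of a graph is $\Theta_2^p$-complete~\cite[Section~4]{HemaspaandraSpakowskiVogel2005}.
By Lemma~\ref{lem:planarization}(iii), we may assume that the graph $G$ is planar.
Let $x$ and $y$ be elements of $P_G$ at the points $\pS$ and $\pNE$ of the guard of $v$.

If $v$ belongs to a minimum cover $C$, then $L_C$ is optimal and has a bump between these two points.
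Elements at the same point are interchangeable, so we may assume that this bump consists of $x$ and $y$.
Conversely, suppose that $y$ immediately follows $x$ in an optimal extension.
They form a bump whose rectangle contains two anchors of the guard, so the guard is not clean.
Lemma~\ref{lem:extract} then gives a minimum vertex cover containing $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimality}(iii)]
Under the Exponential Time Hypothesis, \VertexCover{} on graphs with $n$ vertices and $m$ edges cannot be solved in time $2^{o(n+m)}$~\cite{ImpagliazzoPaturiZane2001}.
Build $P_G$ from the representation in Lemma~\ref{lem:planarization}.
By \eqref{eq:size}, it has $O((n+m)^2)$ elements, and by Proposition~\ref{prop:recovery}, its jump number determines the vertex-cover number of the input graph.
A running time of $2^{o(\sqrt{|P_G|})}$ would therefore contradict the hypothesis.
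\end{proof}

\section{Consequences and extensions}\label{sec:consequences}

We restate the main theorem for permutation graphs and rankings.
We then show that hardness requires points of multiplicity one, and finish with the classification by dimension.

\subsection{Equivalent formulations}

Posets with the same comparability graph have the same jump number~\cite{Habib1984}, so this number is also an invariant of comparability graphs.
The comparability graphs of posets of dimension at most two are the permutation graphs.

\begin{corollary}
Deciding whether a permutation graph has jump number at most $k$ is NP-complete.
\end{corollary}

\begin{proof}
For hardness, pass from $P_G$ to its comparability graph.
A transitive orientation together with a linear extension having at most $k$ jumps is a certificate.
\end{proof}

A Kemeny-optimal aggregate of a list of rankings is a linear order with the least total number of pairwise disagreements with them.
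For two rankings, one such aggregate is easy to find, but a natural way of choosing among them is intractable.

\begin{corollary}
Given two rankings and an integer $k$, it is NP-complete to decide whether some Kemeny-optimal aggregate has at most $k$ consecutive pairs on which the two rankings disagree.
\end{corollary}

\begin{proof}
A disputed pair causes one disagreement in every aggregate.
An undisputed pair causes none if the aggregate respects it and two otherwise.
The Kemeny-optimal aggregates are therefore the linear extensions of the intersection of the two rankings, and their consecutive disputed pairs are their jumps.
Apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Posets in which every element has a twin}

Two distinct elements are \emph{twins} if they have the same smaller elements and the same larger elements.
In $P_G$, every element outside the marked points has a twin.
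The marked points cannot be dispensed with, as the following consequence of the algorithm of Soto and Telha shows.

\begin{proposition}
If $P$ is given by a realizer of size two and every element has a twin, then $\jump(P)$ is computable in polynomial time.
\end{proposition}

\begin{proof}
Choose a representative of each twin class, and place the whole class at the pair of positions of that representative in the two orders.
Then $P=P(\mu)$, where every occupied point has multiplicity at least two.
Let $\nu$ be the maximum number of pairwise nonoverlapping rectangles $[p,q]$ with occupied ends $p<q$.
Lemma~\ref{lem:runs} gives $b(L)\leq\nu$ for every extension $L$.
Conversely, in a maximum family, replace $[p,q]$ by $[p,z]$ as long as it has an occupied interior point $z$.
Every point is an end at most twice, so Lemma~\ref{lem:packing} gives an extension with $\nu$ bumps.

Given finite sets $X,Y\subseteq\mathbb Z^2$, the algorithm of~\cite{SotoTelha2011} finds in polynomial time a maximum family of disjoint closed rectangles with southwest corners in $X$ and northeast corners in $Y$.
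Take $X=\{3p+(1,1):\mu(p)>0\}$ and $Y=\{3p-(1,1):\mu(p)>0\}$.
The resulting rectangles correspond to the pairs $p<q$, and two of them intersect exactly when the original rectangles overlap.
This computes $\nu$, and \eqref{eq:jump-bump} gives the jump number.
\end{proof}

\subsection{Classification by dimension}

\begin{theorem}
Fix $d\geq1$, and consider posets supplied with a realizer of size $d$.
\JumpNumber{} is polynomial-time solvable if $d=1$ and NP-complete if $d\geq2$.
In the latter case, the hard instances may be chosen with dimension exactly $d$.
\end{theorem}

\begin{proof}
For $d=1$, the jump number is zero.
For $d\geq2$, fix a poset $S_d$ of dimension $d$, and form the ordinal sum $P_G\oplus S_d$ by placing every element of $P_G$ below every element of $S_d$.
Repeat an order in the realizer of $P_G$ until it has size $d$, and concatenate its orders with those of a realizer of $S_d$.
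This realizes the sum, whose dimension is exactly $d$ because it contains $S_d$.
Every linear extension of the sum is an extension of $P_G$ followed by an extension of $S_d$, with a bump between them.
Hence $\jump(P_G\oplus S_d)=\jump(P_G)+\jump(S_d)$, and hardness follows from Theorem~\ref{thm:main}.
Membership in NP is unchanged.
\end{proof}

\section{Conclusion}

The jump number becomes NP-hard at the first dimension in which a poset can have incomparable elements.
In that dimension, recognizing an optimal extension is coNP-complete, possible adjacency is $\Theta_2^p$-complete, and running time $2^{o(\sqrt{|P|})}$ is excluded by the Exponential Time Hypothesis.

All these results come from one construction, in which the loss against the anchor bound is exactly the vertex-cover number of a planar graph.
The constructed posets have unbounded height and width, and the correspondence of optimal values is additive.
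The reduction therefore does not address posets of bounded height and does not exclude a polynomial-time approximation scheme in dimension two.

\end{document}
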